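\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\rt}{\leftrightarrows}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ot}{\tilde{O}}

\begin{document}

\title{Fast Construction of Roundtrip Spanners and\\ Distance Oracles with $(2k-1)$ Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roundtrip distances in a directed graph can be stored with stretch $2k-1$ in about $n^{1+1/k}$ space, just like distances in an undirected graph, but the known constructions are much slower. For a directed graph with real edge weights in $[1,W]$ and $k\ge4$, we first construct a $(2k-1)$-roundtrip spanner with $O(kn^{1+1/k})$ edges in $\Ot(n^2)$ time. This is optimal for dense graphs up to logarithmic factors, and improves the $\Ot(\min\{mn,n^{2.5}\})$ bound of [Chechik, Lifshitz'26]. We then construct a roundtrip emulator and a roundtrip distance oracle with stretch $2k-1$, size $\Ot(n^{1+1/k})$ and query time $O(k)$ in $\Ot(mn^{O(\log^2k/k)})$ time, close to the $\Ot(mn^{1/k})$ time of the undirected oracle of [Thorup, Zwick'05]. Finally, we show that combinatorial algorithms need $mn^{\Omega(1/k)}$ time for all three structures unless they can detect triangles in truly subcubic time.
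\end{abstract}

\section{Introduction}

Spanners, emulators and distance oracles are three ways to store approximate distances in small space. A spanner is a sparse subgraph, an emulator is a sparse graph which may use new weighted edges, and an oracle is a data structure answering distance queries. In undirected graphs, stretch $2k-1$ is achievable with $O(n^{1+1/k})$ edges~\cite{ADDJS}, and Erd\H{o}s's girth conjecture implies that this is best possible. Fast constructions are also known. With size $O(kn^{1+1/k})$, a spanner can be built in $O(km)$ time~\cite{BS} and an oracle in $\Ot(mn^{1/k})$ time~\cite{TZ}.\footnote{$\Ot(\cdot)$ hides factors polylogarithmic in $nW$. We consider $k\le\log n$, since a larger $k$ does not improve the size.}

One-way distances in directed graphs cannot be compressed like this, because they can encode an arbitrary bipartite graph. The standard substitute is the roundtrip distance $d(u\rt v)=d(u\to v)+d(v\to u)$ of Cowen and Wagner~\cite{CW}. Roditty, Thorup and Zwick~\cite{RTZ} obtain roundtrip spanners with stretch $2k+\epsilon$. Cen, Duan and Gu~\cite{CDG} reach stretch $2k-1$ with $O(kn^{1+1/k}\log n)$ edges in $\Ot(mn)$ time, and ask whether truly subcubic time is possible. Harbuzova et al.~\cite{HJVX} achieve $\Ot(m\sqrt n)$ time for $k=2$, and ask for the best construction time in general. Recently Chechik and Lifshitz~\cite{CLtree} obtained $O(kn^{1+1/k})$ edges in $\Ot(\min\{mn,n^{2.5}\})$ time for $k\ge4$. Our first theorem settles the question for dense graphs when $k\ge4$.

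\begin{theorem}\label{the:spanner}
For any directed graph $G$ with real edge weights in $[1,W]$ and integer $3\le k\le\log n$, a $(2k-1)$-roundtrip spanner with $O(kn^{1+1/k})$ expected edges can be constructed in $\Ot(n^2+n^{1+4/k})$ expected time. The time is $\Ot(n^2)$ for $k\ge4$.
\end{theorem}

For sparse graphs one would like the running time of Thorup and Zwick~\cite{TZ}. When $k\ge3$, the published constructions with stretch $2k-1$ and size $\Ot(n^{1+1/k})$ take at least quadratic time, even for emulators and oracles, and even if $m=O(n)$. For these two structures we come within an $O(\log^2k)$ factor of the undirected exponent $1/k$.

\begin{theorem}\label{the:oracle}
For any directed graph $G$ with real edge weights in $[1,W]$ and integer $2\le k\le\log n$, a $(2k-1)$-roundtrip emulator and a $(2k-1)$-roundtrip distance oracle with $O(k)$ query time can be constructed in $\Ot(mn^{O(\log^2k/k)})$ expected time. Both have size $O(kn^{1+1/k}+n\log k\log(nW))$.
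\end{theorem}

For fixed $k$, the first term of the size dominates whenever $\log W\le n^{1/k}$. The constant in the exponent is large, so Theorem~\ref{the:oracle} concerns the behavior as $k$ grows.

It is conjectured that combinatorial algorithms cannot detect triangles, or equivalently multiply Boolean matrices~\cite{VW}, in truly subcubic time. Under this conjecture, the next theorem shows that the exponent in Theorem~\ref{the:oracle} is optimal for such algorithms up to the $O(\log^2k)$ factor. It also shows that the linear time spanner algorithm of~\cite{BS} has no combinatorial roundtrip analogue.

\begin{theorem}\label{the:lower}
Fix $k\ge2$ and $0\le\gamma<1/(20k)$. Suppose that for unweighted directed graphs one can construct in $O(mn^\gamma)$ time a $(2k-1)$-roundtrip spanner or emulator with $\Ot(n^{3/2})$ edges, or a $(2k-1)$-roundtrip distance oracle with $\Ot(n^{3/2})$ query time. Then, by a combinatorial reduction, triangles can be detected in truly subcubic time.
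\end{theorem}

The spanner is built from the strict and expanded clusters of~\cite{CLtree}. We sparsify the graph between the levels of the hierarchy as in the emulator of~\cite{HJVX}, using the elimination rule of~\cite{CLgirth}. The difficulty is that the detour replacing a deleted edge has to be in the spanner. We ensure this by rounding the cluster thresholds and running the elimination separately for each threshold value.

The oracle applies roundtrip covers like those of~\cite{CLRS} repeatedly, halving the radius each time. A cluster which is large for its radius can be handled crudely, and a cluster which is small for its radius can be covered again cheaply. This is a multi-level form of a dichotomy that Wulff-Nilsen~\cite{WN} uses for undirected oracles.

\subsection{Related Works}

Faster algorithms are known for larger stretch. Pachocki et al.~\cite{PRSTV} construct $O(k\log n)$-roundtrip spanners with $\Ot(n^{1+1/k})$ edges in $\Ot(mn^{1/k})$ time. Chechik et al.~\cite{CLRS} obtain stretch $O(k\log k)$ in $\Ot(m^{1+1/k})$ time. In $\Ot(n^2)$ time one can construct a $4$-roundtrip spanner with $O(n^{3/2})$ edges~\cite{CLgirth}, and a $(2k-1)$-roundtrip emulator with $O(kn^{1+1/k})$ edges for $k\ge3$~\cite{HJVX}.

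A stretch $3$ oracle of size $O(n^{3/2})$ can be built in $\Ot(m\sqrt n)$ time~\cite{CLapsp}. The oracles of~\cite{CLtree} have stretch $2k-1$ with query time $O(kn^{1/k})$, or stretch $4k-5$ with query time $O(\log\log k)$. Unlike the oracle of Theorem~\ref{the:oracle}, they also report paths. Conditional lower bounds of the form $m^{1+\Omega(1/k)}$ are known for undirected oracles~\cite{ABKZ}. Those bounds cannot extend to undirected spanners, because of~\cite{BS}.

\subsection{Organization}

Section~\ref{sec:pre} fixes the notation. Sections~\ref{sec:spanner}, \ref{sec:oracle} and~\ref{sec:lower} prove Theorems~\ref{the:spanner}, \ref{the:oracle} and~\ref{the:lower} respectively, and can be read independently. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:pre}

The input $G=(V,E)$ has $n$ vertices, $m\ge n$ edges with weights $w(e)\in[1,W]$, and no loops or parallel edges. Arithmetic on weights, including rounding to a power of two, takes constant time. Logarithms are to base $2$. A \emph{cycle} is a closed walk, not necessarily simple.

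For a subgraph $F$, we write $F[U]$ for its subgraph induced by $U$, and $d_F$ for its distances. We abbreviate $d_{G[U]}$ to $d_U$ and $d_G$ to $d$. Let $Ball_U(u,R)=\{v\in U:d_U(u\rt v)\le R\}$, where the subscript is dropped if $U=V$. A shortest cycle through $u$ and a member of this ball lies entirely in the ball.

\textsc{InOutTrees}$(F,s)$ denotes the edges of two shortest path trees in $F$: one from $s$ to the vertices it reaches, and one to $s$ from the vertices reaching it. There are at most $2(|V(F)|-1)$ such edges.

A weighted graph $H$ on $V$ is a \emph{$t$-roundtrip emulator} if $d(u\rt v)\le d_H(u\rt v)\le t\cdot d(u\rt v)$ for all $u,v$. It is a \emph{$t$-roundtrip spanner} if it is also a subgraph of $G$. A \emph{$t$-roundtrip distance oracle} returns an estimate within the same bounds.

A \emph{sample of size $a$} is a sequence of $a$ independent uniformly random vertices of $V$.

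\begin{lemma}\label{lem:sample}
Fix $f:V\to[0,\infty]$, and let $A$ be a sample of size $a$. The expected number of vertices $z$ with $f(z)<\min_{s\in A}f(s)$ is at most $n/a$.
\end{lemma}
\begin{proof}
Sort $V$ by $f$. There are at least $j$ such vertices only if $A$ misses the first $j$ vertices. So the expectation is at most $\sum_{j=1}^n(1-j/n)^a\le n/(a+1)$.
\end{proof}

\begin{theorem}[Thorup and Zwick~\cite{TZ}]\label{the:tz}
For an undirected graph with $n$ vertices, $M$ edges and non-negative weights, one can construct in $\Ot((M+n)n^{1/k})$ expected time a spanner and a distance oracle with stretch $2k-1$ and size $O(kn^{1+1/k})$. The query time is $O(k)$.
\end{theorem}

\section{A $(2k-1)$-Roundtrip Spanner in Quadratic Time}\label{sec:spanner}

In this section we prove Theorem~\ref{the:spanner}. Let $\rho=n^{1/k}\ge2$ and $\epsilon=1/(4k^2)$, so that $(1+\epsilon)^k\le1+1/(2k)$. Let
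\[
\cL=\{(1+\epsilon)^p:0\le p\le\lceil\log_{1+\epsilon}(4knW)\rceil\},\qquad L^*=\max\cL .
\]
Note that $|\cL|=\Ot(1)$.

Level $i$ of the construction has $O(n/\rho^i)$ centers. For $i\ge2$ we reduce the graph to $\Ot(n\rho^i)$ edges, so that each center can afford $\Ot(1)$ Dijkstra searches. Levels $1$ and $0$ use local searches instead.

\subsection{Clusters with Rounded Thresholds}

A \emph{threshold function} is a map $\tau:V\to\cL\cup\{0\}$. The following are the strict clusters of~\cite{CLtree}, restricted to such functions.

\begin{definition}
Let $s$ be a vertex of a subgraph $F$. A set $S\ni s$ of vertices of $F$ is \emph{feasible} if $d_{F[S]}(s\rt z)\le\tau(z)$ for all $z\in S$. A union of feasible sets is feasible, so there is a largest one, denoted by $S_F^\tau(s)$. Let $\delta_F^\tau(s,z)$ be the roundtrip distance between $s$ and $z$ in $F[S_F^\tau(s)]$, or $\infty$ if $z\notin S_F^\tau(s)$.
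\end{definition}

\begin{lemma}\label{lem:cluster}
The clusters have the following properties.
\begin{enumerate}
\item[(a)] If $F\subseteq F'$ and $\tau\le\tau'$, then $\delta_{F'}^{\tau'}(s,z)\le\delta_F^\tau(s,z)$.
\item[(b)] Let $P$ be a cycle of length $\ell$ in $F$ through $x$. If $\tau(z)\ge\delta_F^\tau(s,x)+\ell$ for all $z\in P$, then $\delta_F^\tau(s,z)\le\delta_F^\tau(s,x)+\ell$ for all $z\in P$.
\item[(c)] $\delta_F^\tau(s,\cdot)$ can be computed in $\Ot(|V(F)|+|E(F)|)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $S=S_F^\tau(s)$ and $\delta=\delta_F^\tau(s,\cdot)$. Part (a) holds because $S$ is feasible for $F'$ and $\tau'$. In (b), the set $S\cup V(P)$ is feasible. So $P$ lies in $F[S]$, and the bound follows.

For (c), let $S_L=\{z:\delta(z)\le L\}$, so $S_0=\{s\}$ and $S_{L^*}=S$. Let $L'<L$ be consecutive in $\cL\cup\{0\}$, and let $B$ be the roundtrip ball of radius $L$ around $s$ in $F[S_{L'}\cup\{z:\tau(z)\ge L\}]$. We claim that $S_L=B$.

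For $z\in S_L$, a shortest cycle through $s$ and $z$ in $F[S]$ stays in $S_L$. Each of its vertices has either $\tau\ge L$ or $\delta\le\tau\le L'$, so $z\in B$. Conversely, every vertex of $B\setminus S$ has $\tau\ge L$, so $S\cup B$ is feasible. Hence $B\subseteq S$, which gives $B\subseteq S_L$. Thus two Dijkstra searches per element of $\cL$ find $S$, and two more find $\delta$.
\end{proof}

\subsection{Elimination}

We recall the rule of Chechik and Lifshitz~\cite{CLgirth}. Fix a graph $F$, a vertex $x$, a subset $X$ of the strongly connected component of $x$, and numbers $\ell(z)\ge d_F(x\to z)$ for $z\in X$. For $t,z\in X$, say that $t$ \emph{beats} $z$ if
\begin{equation}\label{eq:beat}
2\ell(t)+d_F(t\to z)\le2\ell(z)+d_F(z\to t).
\end{equation}
Every vertex beats itself, and of any two vertices at least one beats the other.

An \emph{elimination} with a sample $A$ proceeds as follows. Initially all vertices of $X$ are \emph{survivors}. Scan $A$ in order. If the scanned vertex is currently a survivor, it becomes a \emph{pivot}, and all vertices it beats stop being survivors.

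\begin{lemma}\label{lem:elim}
An elimination has the following properties.
\begin{enumerate}
\item[(a)] If $t$ beats $z$, then $d_F(x\to t)+d_F(t\to z)\le2\ell(z)+d_F(z\to x)$.
\item[(b)] Suppose $A$ has size $a$ and is independent of $F,x,X,\ell$. With probability at least $1-2n^{-10}$, there are $O(\log n)$ pivots and $O((n/a)\log n)$ final survivors.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), substitute $d_F(z\to t)\le d_F(z\to x)+\ell(t)$ in~\eqref{eq:beat}.

For (b), extend $A$ to an infinite sequence. Each pivot is uniform among the current survivors, so it removes at least half of them in expectation. Hence there are more than $g=\lceil11\log n\rceil$ pivots with probability at most $n2^{-g}\le n^{-10}$. Let $b=\lceil20gn/a\rceil$, and assume $b\le n$, as otherwise the bound on survivors is trivial. While at least $b$ survivors remain, each scanned vertex is a pivot with probability at least $b/n$. So the probability of finishing with at least $b$ survivors and at most $g$ pivots is at most $\Pr[\mathrm{Bin}(a,b/n)\le g]$. This is at most $n^{-10}$ by the Chernoff bound.
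\end{proof}

\subsection{Main Construction}\label{sec:main-spanner}

The algorithm computes radii $R_k\ge R_{k-1}\ge\dots\ge R_2$, where $R_k\equiv\infty$. For $1\le i\le k-1$, let $\tau_i(z)$ be the largest element of $\cL$ strictly smaller than $R_{i+1}(z)$, or $0$ if there is none. Let $\tau_k\equiv L^*$. Then $\tau_1\le\dots\le\tau_{k-1}=\tau_k$.

Let $H$ be the spanner under construction. Procedure \textsc{Grow}$(F,s,i)$ adds \textsc{InOutTrees}$(F[C],s)$ to $H$, where
\[
C=\{s\}\cup\{z:\delta_F^{\tau_{i+1}}(s,z)<R_{i+1}(z)\}.
\]
As in the expanded clusters of~\cite{CLtree}, distances are measured with the thresholds of the next higher level. For $z\in S_F^{\tau_i}(s)\setminus\{s\}$ we have $\delta_F^{\tau_{i+1}}(s,z)\le\delta_F^{\tau_i}(s,z)\le\tau_i(z)<R_{i+1}(z)$, so
\begin{equation}\label{eq:inner}
S_F^{\tau_i}(s)\subseteq C.
\end{equation}

\begin{algorithm}[ht]
\caption{Sparsify$(F,i,a)$}\label{alg:sparsify}
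\begin{algorithmic}[1]
\State Draw a sample $A$ of size $a$, and call \Call{Grow}{$F,t,i$} for all $t\in A$
\For{$L\in\cL$}
  \State $F^L\gets F[\{z:\tau_i(z)\ge L\}]$
  \For{$x\in V(F^L)$}
    \State $X\gets$ the out-neighbors of $x$ in its strongly connected component of $F^L$
    \State Run the elimination on $X$ in $F^L$, with sample $A$ and $\ell(y)=w(x,y)$
    \State Mark the edge $(x,y)$ for every final survivor $y$
  \EndFor
\EndFor
\State \Return the graph on $V$ formed by the marked edges
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Spanner$(G,k)$}\label{alg:spanner}
\begin{algorithmic}[1]
\State $H\gets(V,\emptyset)$, $F_k\gets G$
\For{$i\gets k-1$ down to $2$}
  \State $F_i\gets F_{i+1}$
  \For{each power of two $a\in(n/\rho^{i+1},n/\rho^i]$, in increasing order}
    \State $F_i\gets$ \Call{Sparsify}{$F_i,i,a$}
  \EndFor
  \State Draw a sample $A_i$ of size $\lceil n/\rho^i\rceil$, and call \Call{Grow}{$F_i,s,i$} for all $s\in A_i$
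  \State $R_i(z)\gets\min\{R_{i+1}(z),\ \min_{s\in A_i}\delta_{F_i}^{\tau_i}(s,z)\}$ for all $z\in V$
\EndFor
\State Perform Steps 1--4 below
\State \Return $H$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:spanner} gives the construction. Below, $F_i$ always denotes the final value of that variable. Call a cycle of length $\ell$ \emph{admissible} if $\tau_1(z)\ge\ell$ for all its vertices $z$. The last two levels are built as follows.
\begin{enumerate}
\item For each $L\in\cL$, let $F_2^L=F_2[\{z:\tau_2(z)\ge L\}]$. For each vertex $x$ of $F_2^L$, run the elimination on its whole strongly connected component, with sample $A_2$ and $\ell(z)=d_{F_2^L}(x\to z)$. For $x\in V$, let $N(x)$ consist of $x$ and its final survivors for all $L$.
\item Let $\hat\delta(x,z)$ be the minimum length of an admissible cycle through $x$ and $z$ in $F_2[N(x)]$, or $\infty$ if there is none. In particular $\hat\delta(x,x)=0$. Draw a sample $A_1$ of size $\lceil n/\rho\rceil$. Let $R_1(x)=\min_{s\in A_1}\hat\delta(x,s)$, and if this is finite, let $p(x)$ be a minimizer.
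\item For each $x\in V$, add \textsc{InOutTrees}$(F_2[\{x\}\cup\{z:\hat\delta(x,z)<R_1(x)\}],x)$ to $H$.
\item For each $s\in A_1$, call \textsc{Grow}$(F(s),s,1)$, where $F(s)=F_2[\bigcup_{x:p(x)=s}N(x)]$.
\end{enumerate}

\begin{lemma}\label{lem:size}
$H$ has $O(kn^{1+1/k})$ edges in expectation.
\end{lemma}
\begin{proof}
For $1\le i\le k-2$ let $B_i(z)=\{s\in V:\delta_{F_{i+1}}^{\tau_{i+1}}(s,z)<R_{i+1}(z)\}$, and let $B_{k-1}(z)=V$. Both $F_{i+1}$ and $\tau_{i+1}$ are fixed before $A_{i+1}$ is drawn. So Lemma~\ref{lem:sample} gives $\mathbb E|B_i(z)|\le\rho^{i+1}$, and the same bound is trivial for $i=k-1$.

Every call \textsc{Grow}$(F,s,i)$ has $F\subseteq F_{i+1}$. By Lemma~\ref{lem:cluster}(a), its set $C$ contains a vertex $z\ne s$ only if $s\in B_i(z)$. Level $i$ draws at most $4n/\rho^i$ centers, all after $B_i(z)$ is fixed. So $z$ is a non-center member of at most $4\rho$ of these sets in expectation, and the level adds $O(n\rho)$ edges. Step 3 adds $O(n\rho)$ expected edges by Lemma~\ref{lem:sample}.
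\end{proof}

We now bound the stretch, for every outcome of the samples. Fix distinct $u,v$ with $d=d(u\rt v)<\infty$, so that $2\le d\le2nW$. Let $P$ be the cycle formed by a shortest path $\pi$ from $u$ to $v$ and a shortest path back. For $1\le i\le k-1$, say that $P$ \emph{reaches level $i$} if
\[
P\subseteq F_{i+1}\quad\text{and}\quad\tau_i(z)\ge i(1+\epsilon)^id\ \text{ for all }z\in P.
\]
By the choice of $L^*$, the cycle $P$ reaches level $k-1$, and $\tau_k\ge kd$.

\begin{lemma}\label{lem:descend}
If $P$ reaches level $i\ge2$, then either it reaches level $i-1$, or $d_H(u\rt v)\le(2k-1)d$.
\end{lemma}
\begin{proof}
Let $\kappa=(i-1)(1+\epsilon)^id$. Note that $\kappa\le(k-2)(1+1/(2k))d\le(k-3/2)d$.

Case 1: $P\not\subseteq F_i$. Consider the first call \textsc{Sparsify}$(F,i,a)$ that drops an edge $(x,y)$ of $P$. Let $L=\min_{z\in P}\tau_i(z)$. Then $L\ge2d$ and $P\subseteq F^L$. In the elimination for $x$ in $F^L$, some pivot $t$ beats $y$. Replace one occurrence of $(x,y)$ in $P$ by shortest paths $x\to t\to y$ in $F^L$. By Lemma~\ref{lem:elim}(a), the length grows by at most $w(x,y)+d_{F^L}(y\to x)\le d$.

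The new cycle passes through $t,u,v$, has length at most $2d$, and has $\tau_i\ge2d$ on all its vertices. Lemma~\ref{lem:cluster}(b), applied at $t$, gives $\delta_F^{\tau_i}(t,u),\delta_F^{\tau_i}(t,v)\le2d$. By~\eqref{eq:inner}, \textsc{Grow}$(F,t,i)$ ensures $d_H(u\rt v)\le4d\le(2k-1)d$.

Case 2: $P\subseteq F_i$, and some $x\in P$ has $R_i(x)\le\kappa$. Since $R_{i+1}(x)>\tau_i(x)>\kappa$, some $s\in A_i$ has $\delta_{F_i}^{\tau_i}(s,x)\le\kappa$. On $P$ we have $\tau_i\ge\kappa+d$, so Lemma~\ref{lem:cluster}(b) gives $\delta_{F_i}^{\tau_i}(s,z)\le\kappa+d$ for all $z\in P$. By~\eqref{eq:inner}, $d_H(u\rt v)\le2(\kappa+d)\le(2k-1)d$.

Case 3: $P\subseteq F_i$, and $R_i>\kappa$ on $P$. Since $1\le\kappa\le L^*$, we have $\tau_{i-1}\ge\kappa/(1+\epsilon)$ on $P$. So $P$ reaches level $i-1$.
\end{proof}

The rounding error is paid for in Case 2, where there is half a unit of slack. The remaining cycles leave no slack. For them we use the unrounded radii and treat the two directions separately, following~\cite{CLtree}.

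\begin{lemma}\label{lem:oneway}
If $P$ reaches all levels $1,\dots,k-1$, then $d_H(u\to v)\le d(u\to v)+(k-1)d$.
\end{lemma}
\begin{proof}
It suffices to find a call \textsc{Grow}$(F,s,i)$ and a vertex $x\in\pi$ such that
\begin{equation}\label{eq:good}
P\subseteq F,\qquad\delta_F^{\tau_i}(s,x)\le id,\qquad R_{i+1}(z)>(i+1)d\ \text{ for all }z\in\pi.
\end{equation}
Indeed, $\tau_{i+1}\ge(i+1)d$ on $P$, so Lemma~\ref{lem:cluster}(a,b) gives $\delta_F^{\tau_{i+1}}(s,z)\le(i+1)d$ for all $z\in P$. Hence $\pi$ lies in $F[C]$. By~\eqref{eq:inner}, so does a cycle of length at most $id$ through $s$ and $x$. The two trees of this call then give $d_H(u\to s)+d_H(s\to v)\le d(u\to v)+id$.

Suppose some $x\in\pi$ and $2\le i\le k-1$ satisfy $R_i(x)\le id$, and take $i$ largest. Then $R_{i+1}>(i+1)d$ on $\pi$, so $R_i(x)$ is attained by some $s\in A_i$. This gives~\eqref{eq:good} with $F=F_i$.

Otherwise $R_2>2d$ on $\pi$. We claim that $V(P)\subseteq N(u)$. Let $L=\min_{z\in P}\tau_2(z)\ge2d$, so that $P\subseteq F_2^L$. Suppose a pivot $t\in A_2$ beats some $z\in P$ in the elimination for $u$ in $F_2^L$. By Lemma~\ref{lem:elim}(a), $F_2^L$ has a cycle $u\to t\to z\to u$ of length at most $2d_{F_2^L}(u\rt z)\le2d$. Lemma~\ref{lem:cluster}(b) then gives $R_2(u)\le2d$, a contradiction.

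Since $P$ reaches level $1$, it is admissible, so $\hat\delta(u,z)\le d$ for all $z\in P$. If $R_1(u)>d$, Step 3 preserves $d(u\to v)$ exactly. If $R_1(u)\le d$, let $s=p(u)$. The graph $F(s)$ contains $P$, and also an admissible cycle of length at most $d$ through $s$ and $u$. Lemma~\ref{lem:cluster}(b) gives $\delta_{F(s)}^{\tau_1}(s,u)\le d$, so~\eqref{eq:good} holds with $i=1$ and $x=u$.
\end{proof}

By Lemma~\ref{lem:descend}, either $d_H(u\rt v)\le(2k-1)d$, or $P$ reaches all levels. In the second case, Lemma~\ref{lem:oneway} applied in both directions gives $d_H(u\rt v)\le d+2(k-1)d$. So $H$ is a $(2k-1)$-roundtrip spanner.

\subsection{Construction Time}

The algorithm runs $\Ot(n)$ eliminations, and each uses a sample independent of its other inputs. Its time is always $\Ot(n^4)$. So, to bound the expectation, we may assume that all eliminations satisfy the bounds of Lemma~\ref{lem:elim}(b).

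\textsc{Sparsify}$(F,i,a)$ then returns a graph of maximum out-degree $\Ot(n/a)$. Over the whole algorithm, $a$ takes the consecutive values $2,4,8,\dots$, so the input of this call has $\Ot(n^2/a)$ edges. The call makes $\Ot(a)$ Dijkstra searches. These implement \textsc{Grow} by Lemma~\ref{lem:cluster}(c), and supply all distances needed in~\eqref{eq:beat}. Hence each of the $O(\log n)$ calls takes $\Ot(n^2)$ time. The graph $F_i$ has maximum out-degree $\Ot(\rho^i)$, so processing $A_i$ also takes $\Ot(n^2)$ time.

For Step 1, we compute distances to and from $A_2$ in each $F_2^L$, and then the pivots of every $x$, in $\Ot(n^2)$ time. The survivors are listed by a pruned search, as in~\cite{CLgirth,CLapsp}. Write $d'$ for distances in $F_2^L$. If $z'$ is on a shortest path from $x$ to $z$ and $t$ beats $z'$, then
\[
2\ell(t)+d'(t\to z)\le2\ell(z')+d'(z'\to t)+d'(z'\to z)\le2\ell(z)+d'(z\to t),
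\]
so $t$ beats $z$. Thus shortest paths to survivors contain only survivors.

Run Dijkstra's algorithm from $x$ inside its component. Scan the out-edges of an extracted vertex $z$ only if no pivot beats it when its label is used as $\ell(z)$. Survivors get exact labels, and a label that is too large can only make~\eqref{eq:beat} easier to satisfy. So exactly the survivors are scanned. There are $\Ot(\rho^2)$ of them, each with out-degree $\Ot(\rho^2)$, so the search takes $\Ot(\rho^4)$ time.

The graph $F_2[N(x)]$ has $\Ot(\rho^4)$ edges. To compute $\hat\delta(x,\cdot)$, for each $L\in\cL$ we search from and to $x$ among its vertices with $\tau_1\ge L$, accept the roundtrip distances that are at most $L$, and take minima. Finally, the graphs $F(s)$ have $\Ot(n\rho^2)$ vertices and $\Ot(n\rho^4)$ edges in total. So Steps 1--4 take $\Ot(n^2+n\rho^4)$ time, which completes the proof of Theorem~\ref{the:spanner}.

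\section{A Faster Algorithm for Emulators and Oracles}\label{sec:oracle}

In this section we prove Theorem~\ref{the:oracle}. A roundtrip cover with stretch $r$ on $N$ vertices costs a factor $N^{O(\log r/r)}$ in time. On the whole graph we can only afford $r$ close to $k$. However, inside a cluster with $n^{2y/k}$ vertices, stretch $r=\Theta(y)$ costs just $n^{O(\log k/k)}$. So we can keep halving the radius for as long as the clusters keep shrinking. The clusters that fail to shrink are large, hence few, and can be connected to each other in $O(k/y)$ hops.

\subsection{Preprocessing}

We first bound the degrees, as in~\cite{CLRS}. Replace each vertex by a directed cycle of copies with zero-weight edges, and give each copy at most $\lceil m/n\rceil$ of the original edges. Distances are unchanged, there are at most $3n$ vertices, and the maximum degree is $\Delta=O(m/n)$. At the end we identify the copies of each vertex in the emulator. From now on $G$ and $n$ refer to the new graph, and $\rho=n^{1/k}\ge2$.

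\subsection{Splitting a Piece}

Fix a length $L>0$.

\begin{definition}
A \emph{piece} is a pair $(Q,O)$ of vertex sets such that $Ball(u,L)\subseteq Q$ for all $u\in O$. Its \emph{size} is $|Q|$, and the vertices of $O$ are its \emph{owners}.
\end{definition}

The next lemma is a variant of the roundtrip cover of Chechik et al.~\cite{CLRS}. It uses their two ideas: a cutting rule in the style of Seymour~\cite{Seymour}, and a similarity test. We include a proof because we need to know which piece contains the ball of each vertex.

\begin{lemma}\label{lem:split}
Given a piece $(Q,O)$ and an integer $2\le q\le\log n$, in $\Ot(\Delta|Q|^{1+5/q})$ time one can compute pieces $(Q_1,O_1),(Q_2,O_2),\dots$ with centers $c(Q_j)\in Q_j$, such that
\begin{enumerate}
\item[(a)] every vertex of $O$ is in exactly one $O_j$, and $O_j\subseteq O$;
\item[(b)] $d(c(Q_j)\rt z)\le9q\lceil\log q\rceil L$ for all $z\in Q_j$;
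\item[(c)] $\sum_j|Q_j|\le8(q+1)|Q|^{1+3/q}$.
\end{enumerate}
\end{lemma}

Let $J=q\lceil\log q\rceil$. Each call of Algorithm~\ref{alg:split} has its own set $U$ of remaining vertices and its own list $\Phi$ of real functions on $U$. For the chosen vertex $x$ and an integer $j\ge0$, let
\[
U_j=\{z\in U:|f(z)-f(x)|\le jL\text{ for all }f\in\Phi\},
\]
\[
B_j^+=\{z\in U_j:d_{U_j}(x\to z)\le jL\},\qquad B_j^-=\{z\in U_j:d_{U_j}(z\to x)\le jL\}.
\]
These sets contain $x$ and increase with $j$.

\begin{algorithm}[ht]
\caption{Split$(Q,O)$}\label{alg:split}
\begin{algorithmic}[1]
\State $N\gets|Q|$, $U\gets Q$, $\Phi\gets\emptyset$
\While{$U\ne\emptyset$}
  \State Choose any $x\in U$
  \If{$(1+1/q)|B_{j+2}^\sigma|^{1+1/q}\le N^{1/q}|B_j^\sigma|$ for some sign $\sigma$ and even $j<2J$}\label{line:test}
    \State \Call{Split}{$B_{j+2}^\sigma,\ O\cap B_{j+1}^\sigma$} \Comment{cutting step}
    \State Remove $B_{j+1}^\sigma$ from $O$, and $B_j^\sigma$ from $U$
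  \Else
    \State Add the function $z\mapsto\min\{d_U(x\to z),7JL\}$ to $\Phi$ \Comment{output step}
    \State $K_j\gets Ball_U(x,(8J+j)L)$ for $j=0,1,2$
    \State Output $(K_2,\ O\cap K_1)$ with center $x$
    \State Remove $K_1$ from $O$, and $K_0$ from $U$
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
\emph{Owners and radius.} Let $P$ be a cycle of length at most $L$ in $G[U]$. It was present when each $f\in\Phi$ was computed, so the values of $f$ on $P$ differ by at most $L$. Hence, if $P$ meets $B_j^\sigma$, it lies in $B_{j+1}^\sigma$. Likewise, if $P$ meets $K_j$ for $j\le1$, it lies in $K_{j+1}$.

Suppose $(U,O)$ is a piece, $u\in O$ and $z\in Ball(u,L)$. Then $u$ and $z$ lie on such a cycle. So $u\in B_{j+1}^\sigma$ implies $z\in B_{j+2}^\sigma$, and $u\notin B_{j+1}^\sigma$ implies $z\notin B_j^\sigma$. The same holds for $K_0,K_1,K_2$. Therefore all pairs passed to the recursion or output are pieces, and $(U,O)$ remains a piece. In particular $O$ is empty when $U$ is, which gives (a). Part (b) holds since $8J+2\le9J$.

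\emph{Size of the recursion.} We claim that the sizes of a call with $|Q|=N$ and of all its descendants sum to at most $(q+1)N^{1+1/q}$. The test in line~\ref{line:test} forces each child to have size less than $N$, and the removed sets $B_j^\sigma$ are disjoint. So, by induction, the sum is at most
\[
N+(q+1)\sum|B_{j+2}^\sigma|^{1+1/q}\le N+qN^{1/q}\sum|B_j^\sigma|\le(q+1)N^{1+1/q}.
\]

\emph{Number of output steps.} In an output step, fix $\sigma$ and let $a_i=\ln(N/|B_{2i}^\sigma|)$. All tests fail, so $(1+1/q)a_{i+1}<a_i+1/q$ for $i<J$. Equivalently, $a_{i+1}-1<(a_i-1)/(1+1/q)$. Since $(1+1/q)^J\ge q$, we get $a_J\le1+(\ln N)/q$, that is,
\[
|B_{2J}^+|,\ |B_{2J}^-|\ge N^{1-1/q}/e.
\]
Call an ordered pair $(z,z')\in U^2$ \emph{similar} if $|f(z)-f(z')|\le4JL$ for all $f\in\Phi$. The set of similar pairs only shrinks during a call. Before the step it contains every $(z,z')\in B_{2J}^+\times B_{2J}^-$. If $d_U(x\to z')\le6JL$, then $z'\in K_0$ is removed. Otherwise the new function exceeds $6JL$ at $z'$ and is at most $2JL$ at $z$. Either way the pair stops being similar.

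So each output step destroys at least $N^{2-2/q}/e^2$ similar pairs, and a call makes at most $8N^{2/q}$ such steps. Each of them outputs at most $N$ vertices. Together with the size of the recursion, this gives (c).

\emph{Time.} A Dijkstra search that tests membership in $U_j$ on demand finds $B_j^\sigma$ in $\Ot(\Delta N^{2/q}|B_j^\sigma|)$ time. For each sign, try $j=0,2,4,\dots$ in order. Interleave the two computations operation by operation, and stop at the first success. As $J=\Ot(1)$, a cutting step then takes $\Ot(\Delta N^{2/q})$ time per vertex of the child. The output steps of a call take $\Ot(\Delta N^{1+4/q})$ time in total. Summing over the recursion gives the stated bound.
\end{proof}

\subsection{Approximating a Length Interval}\label{sec:interval}

Let $\lambda=\lceil\log k\rceil$, and let $y_0$ be the smallest power of two that is at least $5200\lambda^2$. Algorithm~\ref{alg:refine} refines the trivial piece in at most $\lambda$ stages. If $y_0>k$, there are no stages.

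\begin{algorithm}[ht]
\caption{Refine$(G,k,L)$}\label{alg:refine}
\begin{algorithmic}[1]
\State $\mathcal Q\gets\{(V,V)\}$
\For{each power of two $y\in[y_0,k]$, in decreasing order}
  \State Replace each piece of $\mathcal Q$ by the pieces of Lemma~\ref{lem:split}, with $q=\lfloor y/(216\lambda)\rfloor$
  \State Remove the pieces of size greater than $\rho^y$ from $\mathcal Q$, and call them \emph{$y$-large}
\EndFor
\State Call the remaining pieces \emph{small}
\end{algorithmic}
\end{algorithm}

Each vertex $u$ ends up owning exactly one large or small piece, which we call its \emph{home}. The home contains $Ball(u,L)$.

\begin{lemma}\label{lem:refine}
Small pieces have size at most $\rho^{y_0}$. The pieces produced in any stage have total size at most $n\rho^{y_0/2}$. There are at most $n\rho^{-y/2}$ $y$-large pieces, and every vertex of such a piece is within roundtrip distance $yL/24$ of its center.
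\end{lemma}
\begin{proof}
The first claim is immediate, using $n=\rho^k$ if there are no stages. Pieces entering stage $y$ have size at most $\rho^{2y}$; for the first stage this holds because $2y>k$. We have $q\ge2$, $q\ge y/(432\lambda)$ and $8(q+1)\le k\le\rho^\lambda$. By Lemma~\ref{lem:split}(c), a stage multiplies the total size by at most
\[
8(q+1)\rho^{6y/q}\le\rho^{2600\lambda}.
\]
So the total size never exceeds $n\rho^{2600\lambda^2}\le n\rho^{y_0/2}$. Dividing by $\rho^y$ bounds the number of $y$-large pieces. Their radius is at most $9q\lambda L\le yL/24$ by Lemma~\ref{lem:split}(b).
\end{proof}

\paragraph{Small pieces.} If the home $Q$ of $u$ is small, run Dijkstra searches from and to $u$ in $G[Q]$. This finds $Ball(u,L)$ and the exact roundtrip distances from $u$ to its members. For each $v$ in the ball, insert an edge $\{u,v\}$ of weight $d(u\rt v)$ into an undirected graph $\Gamma_0$, which is shared by all lengths $L$.

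\paragraph{Large pieces.} Fix $y$. For each vertex $z$ contained in some $y$-large piece, choose one such piece $\phi_y(z)$. Let $\Gamma_y$ be the unweighted undirected graph whose nodes are the $y$-large pieces, in which $Q$ is joined to $\phi_y(z)$ for every $z\in Q$.

We cluster $\Gamma_y$ by the usual ball growing~\cite{Peleg}. Pick a remaining node as the root, and let $D_j$ be its ball of radius $j$ in the remaining graph. Take the smallest $j\ge0$ with $|D_{j+1}|\le\rho^{y/2}|D_j|$. Store $D_{j+1}$ in a hash table as a \emph{group}, set $group(Q)=D_{j+1}$ for all $Q\in D_j$, delete $D_j$, and repeat. The center of the root piece is the \emph{hub} of the group. Only edges incident to deleted nodes are scanned, so this takes time linear in the size of $\Gamma_y$.

\begin{lemma}\label{lem:groups}
The groups of $\Gamma_y$ have total size at most $n$. The center of each piece in a group is within roundtrip distance $kL/6$ of the hub.
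\end{lemma}
\begin{proof}
The deleted sets are disjoint, so the total size is at most $\rho^{y/2}\cdot n\rho^{-y/2}=n$. By the choice of $j$, we have $\rho^{jy/2}\le|D_j|\le\rho^{k-y/2}$, so $j+1\le2k/y$. Adjacent pieces intersect, so their centers are within roundtrip distance $yL/12$. The claim follows from $(2k/y)(yL/12)=kL/6$.
\end{proof}

Say that $(u,v)$ is \emph{certified at $L$} if, for some $y$, the home $Q$ of $u$ is $y$-large, $Q'=\phi_y(v)$ is defined, and $Q'\in group(Q)$ or $Q\in group(Q')$. This can be tested in constant time.

We also form a set $E_L$ of undirected edges. For each $y$, join each vertex $z$ to the center of $\phi_y(z)$, if defined, and to the center of its home, if that is $y$-large. These edges have weight $yL/24$. Join each hub to the centers of the pieces in its group by edges of weight $kL/6$. By Lemmas~\ref{lem:refine} and~\ref{lem:groups}, no edge is shorter than the roundtrip distance between its ends. The set $E_L$ and the data needed for the test have size $O(n\log k)$, since we store only the names of pieces and not their vertex sets.

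\begin{lemma}\label{lem:interval}
If $(u,v)$ is certified at $L$, then $E_L$ contains a path between $u$ and $v$ of length at most $kL/2$, and so $d(u\rt v)\le kL/2$. If $d(u\rt v)\le L$, then either $(u,v)$ is certified at $L$, or $\{u,v\}$ is an edge of $\Gamma_0$.
\end{lemma}
\begin{proof}
For a certified pair, $Q$ and $Q'$ lie in a common group. The path from $u$ to $v$ through $c(Q)$, the hub and $c(Q')$ has length at most $yL/12+kL/3\le kL/2$.

Now let $d(u\rt v)\le L$, so that $v$ lies in the home $Q$ of $u$. If $Q$ is small, $\{u,v\}$ is an edge of $\Gamma_0$. If $Q$ is $y$-large, then $Q'=\phi_y(v)$ is equal or adjacent to $Q$ in $\Gamma_y$. The group of whichever is deleted first contains both.
\end{proof}

\subsection{Main Construction}

\begin{proof}[Proof of Theorem~\ref{the:oracle}]
Run the construction of Section~\ref{sec:interval} for $L=2^p$, $p=0,\dots,\lceil\log(2nW)\rceil$. Then apply Theorem~\ref{the:tz} to $\Gamma_0$, obtaining a spanner $H_0$ and an oracle $\mathcal O_0$. Let $H$ be the undirected graph formed by $H_0$ and all the sets $E_L$. It has $O(kn^{1+1/k}+n\log k\log(nW))$ edges, and its distances never underestimate roundtrip distances in $G$.

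Consider distinct original vertices $u,v$ with $d=d(u\rt v)<\infty$, and the length $L$ with $d\le L<2d$. By Lemma~\ref{lem:interval}, either $\Gamma_0$ has an edge $\{u,v\}$ of weight $d$, or $(u,v)$ is certified at $L$. Their distance in $H$ is at most $(2k-1)d$ in the first case, and at most $kL/2\le kd$ in the second. Replacing each edge of $H$ by two opposite edges of half the weight gives the roundtrip emulator.

For the oracle, store $\mathcal O_0$, the certification data for all $L$, and an oracle $\mathcal O_1$ for $H$ from Theorem~\ref{the:tz}. Given a query $(u,v)$ with $u\ne v$, let $\tilde d$ be the answer of $\mathcal O_1$, so $d\le\tilde d\le(2k-1)^2d$. If $\tilde d=\infty$, return $\infty$. Otherwise test the $O(\log k)$ lengths $L$ in $[\tilde d/(4k^2),2\tilde d]$. Return the minimum of the answer of $\mathcal O_0$ and the values $kL/2$ over the successful tests.

Every candidate is at least $d$. The length with $d\le L<2d$ is among those tested, so the same two cases show that some candidate is at most $(2k-1)d$. The query takes $O(k)$ time. The construction time is bounded below in Section~\ref{sec:time-oracle}.
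\end{proof}

\subsection{Construction Time}\label{sec:time-oracle}

There are $\Ot(1)$ lengths and stages. A piece $Q$ entering stage $y$ has $|Q|^{5/q}\le\rho^{4320\lambda}\le\rho^{y_0}$. By Lemmas~\ref{lem:split} and~\ref{lem:refine}, a stage therefore takes $\Ot(\Delta n\rho^{3y_0/2})$ time. Each $\Gamma_y$ has at most $n\rho^{y_0/2}$ edges. The searches in small pieces take $\Ot(\Delta n\rho^{y_0})$ time, and insert $\Ot(n\rho^{y_0})$ edges into $\Gamma_0$. The two applications of Theorem~\ref{the:tz} take $\Ot(n\rho^{y_0+1})$ expected time. Since $y_0=O(\log^2k)$, the total is $\Ot(m\rho^{3y_0/2})=\Ot(mn^{O(\log^2k/k)})$.

\section{A Conditional Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{the:lower}. We place a copy of the triangle instance at each node of a graph with high girth, so that a walk can turn back along an edge only by using a triangle.

\begin{proof}[Proof of Theorem~\ref{the:lower}]
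Let $T$ be an undirected graph on $b$ vertices, with $b$ sufficiently large. Put $\nu=\lceil b^{1/4}\rceil$ and $D=\lfloor\nu^{1/(4k)}/2\rfloor\ge2$.

We first build an undirected graph $K$ on $\nu$ nodes, in $O(\nu^4)$ time. Go through all pairs of nodes, and join a pair if both degrees are below $D$ and their current distance is at least $4k$. The girth of $K$ exceeds $4k$. At the end, the nodes of degree below $D$ are pairwise within distance $4k-1$, so there are at most $D^{4k}\le\nu/2$ of them. Hence $K$ has $N=\Omega(\nu^{1+1/(4k)})$ edges.

Split $V(T)$ into $O(b/N)$ blocks of at most $N$ vertices. For one block, use each of its vertices to label a different edge of $K$, and ignore the unlabeled edges. Define a directed graph $G$ as follows.
\begin{itemize}
\item For each node $\alpha$ of $K$ and each $x\in V(T)$, create vertices $x_\alpha$ and $x'_\alpha$. Add the edge $x_\alpha\to z'_\alpha$ whenever $x$ and $z$ are adjacent in $T$.
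\item For each ordered pair $(\alpha,\beta)$ joined in $K$ by an edge with label $t$, create a vertex $[\alpha\beta]$. For every neighbor $x$ of $t$ in $T$, add the edges $x'_\alpha\to[\alpha\beta]$ and $[\alpha\beta]\to x_\beta$.
\end{itemize}
Then $G$ has $n=\Theta(\nu^5)$ vertices and $m\le\nu b^2+4Nb=O(\nu^9)$ edges.

A path $[\alpha\beta]\to x_\beta\to z'_\beta\to[\beta\alpha]$ exists if and only if the label of $\{\alpha,\beta\}$ lies in a triangle. So, if a vertex of the block lies in a triangle, the edge it labels has $d([\alpha\beta]\rt[\beta\alpha])\le6$. If none does, every nontrivial cycle of $G$ traces a closed walk in $K$ that never turns back, using three edges of $G$ per step. Such a walk has more than $4k$ steps. Then all roundtrip distances between distinct vertices exceed $12k>6(2k-1)$.

Thus $(2k-1)$-approximations for the at most $N$ pairs $([\alpha\beta],[\beta\alpha])$ decide the block. After the assumed construction, each takes $\Ot(n^{3/2})$ time, by a query or by two Dijkstra searches. The total time over all blocks is
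\[
\Ot\Bigl(\frac{\nu^4}{N}\bigl(\nu^{9+5\gamma}+N\nu^{7.5}\bigr)\Bigr)=\Ot\bigl(\nu^{12-1/(4k)+5\gamma}+\nu^{11.5}\bigr).
\]
Since $\nu^{12}=\Theta(b^3)$ and $5\gamma<1/(4k)$, this is truly subcubic in $b$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have constructed $(2k-1)$-roundtrip spanners in $\Ot(n^2)$ time for $k\ge4$, and emulators and oracles of the same stretch in $\Ot(mn^{O(\log^2k/k)})$ time. Three questions remain open here.

The first is whether the second bound can be achieved for spanners. Our proof does not give this, because replacing the emulator edges by paths may use too many edges of $G$. The second is whether the $\log^2k$ factor can be removed. The third is whether spanners can be built in quadratic time for $k=2$ and $k=3$, where~\cite{HJVX} and Theorem~\ref{the:spanner} give $\Ot(m\sqrt n)$ and $\Ot(n^{7/3})$ respectively.

\end{document}
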